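\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}

\title{Dynamic Geometric Set Cover: Logarithmic Ratio for Rectangles, Constant Ratio for Squares, and a Tight Trade-off for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geometric set cover when $m$ objects are fixed, a set of at most $n$ points undergoes insertions and deletions, and a cover is stored explicitly. For rectangles with weights in $[1,W]$, Khan, Lonkar, Rahul, Subramanian, and Wiese obtained an $O(\log^7m\log W)$-approximation with polylogarithmic update time. They asked whether the ratio $O(\log n)$ is possible, and whether the dependence on $W$ can be removed.

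We answer both questions with a deterministic $O(\log n)$-approximation that has polylogarithmic worst-case update time for arbitrary weights. It also handles boxes in $\R^3$. For unweighted squares of arbitrary sizes, we obtain a randomized $O(1)$-approximation with polylogarithmic worst-case update time.

For weighted disks, and for halfspaces in $\R^3$, we determine the whole trade-off between time and approximation. With $N=m+n$, the best ratio achievable with update time $U\in[\log^{O(1)}N,\,N]$ is $\Theta(\log N/\log U)$. Thus update time $N^\delta$ suffices for a constant ratio, and the best ratio with polylogarithmic update time is $\Theta(\log N/\log\log N)$. The lower bound is unconditional and holds for randomized, amortized algorithms. The upper bound also applies to hitting set.

Our main tool is an algorithm for \emph{set cover with outliers} whose running time is near-linear in the number of points alone, once the objects have been preprocessed.
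\end{abstract}

\section{Introduction}

An instance of geometric set cover consists of a set $P$ of points and a family $\cS$ of weighted objects. The task is to find a subfamily of minimum weight whose union contains $P$. In hitting set the roles are exchanged: the points have weights, and we choose points so that every object contains one. Offline, both problems have constant-factor approximations for disks, squares, and halfspaces in $\R^3$ \cite{Var,CGKS}, and the running time can be made near-linear \cite{AP,CH20}. For covering by rectangles, the greedy algorithm has ratio $O(\log n)$, and this is also the integrality gap of the natural linear program \cite{PT}.

Dynamic algorithms have fallen well short of these guarantees. Agarwal et al.~\cite{ACSXX} introduced the subject, with algorithms for intervals and unit squares. For unweighted squares of arbitrary sizes, a constant ratio is known with update time $N^{1/2+\delta}$ \cite{CHSX}, where $N$ is the input size. For unweighted disks, the size of the optimum can be approximated with update time $N^{12/13+\delta}$ \cite{CH21}. These two results allow updates to the objects as well. In that generality, polynomial update time is necessary already for squares, assuming the online matrix-vector conjecture \cite{DI}.

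The natural setting for polylogarithmic update time is therefore the standard model of dynamic set cover \cite{GKKP}, in which the sets are fixed and the elements change. Khan et al.~\cite{KLRSW} studied axis-parallel boxes in $\R^d$ in this model. They reduce the number of sets containing any one point to $(\log m)^{O(d)}$, and then run a general dynamic algorithm. The resulting ratio is $O(\log^{4d-1}m\log W)$ for weights in $[1,W]$. Their first two open problems on dynamic algorithms ask for the ratio $O(\log n)$ for rectangles, and for bounds independent of $W$. Behind both lies a broader question: how much of the offline guarantee survives when updates must be fast?

\subsection{Our results}

We treat both problems in the language of set cover. There are $m$ fixed \emph{sets}, which for hitting set are the candidate points. The current collection $P$ of \emph{elements} starts empty and never has more than $n\ge2$ members. We are given $n$ and a bound $N\ge m+n$, and $\tO(\cdot)$ hides powers of $\log N$. Squares, rectangles, and boxes are axis-parallel. All our algorithms use $\tO(m)$ preprocessing time, store the solution explicitly, and have worst-case update bounds. Table~\ref{tab} summarizes the results.

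\paragraph*{Rectangles and boxes.}
In Section~\ref{sec:boxes} we give a deterministic $O(\log n)$-approximation with $\tO(1)$ update time for weighted set cover by rectangles and by boxes in $\R^3$. No bound depends on the weights. This solves both open problems above. In every fixed dimension, and for hitting set too, we obtain the ratio $O(\log n)$ with update time $N^\delta$, for any constant $\delta>0$.

We do not reduce frequencies. Instead, we show how to cover all but a few of $q$ given points in time near-linear in $q$, even if $m$ is far larger than $q$. The cost of this cover is compared with the best solution that may itself omit $s$ points. It therefore stays cheap under any $s$ deletions. A hierarchy of such covers, rebuilt at different rates, gives the dynamic algorithm.

\paragraph*{Disks and halfspaces.}
In Section~\ref{sec:disks} we obtain the ratio $O(\log N/\log U)$ with update time $U$, for weighted set cover and hitting set with disks, squares, and halfspaces in $\R^3$. The extra time lets each layer of the hierarchy cover almost all of its points \emph{fractionally} at constant cost, and geometric rounding preserves that cost. We prove a matching lower bound for set cover by disks, and hence for both problems with halfspaces. The bound counts only changes to the solution, so it needs no complexity assumption. In particular, the constant offline ratio for weighted disks cannot be maintained with update time $N^{o(1)}$.

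\paragraph*{Squares.}
The lower bound relies on weights. In Section~\ref{sec:squares} we maintain an $O(1)$-approximate cover by unweighted squares of arbitrary sizes with $\tO(1)$ update time. The main step computes a cover from scratch in $\tO(\OPT)$ time, using a range searching structure on $P$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|}
\hline
Problem & Objects & Ratio & Update time & Reference\\
\hline\hline
Both & boxes in $\R^d$ & $O(\log^{4d-1}m\log W)$ & $(\log mW)^{O(d)}$ & \cite{KLRSW}\\
\hline
Set cover & boxes, $d\le3$ & $O(\log n)$ & $\tO(1)$ & Thm~\ref{thm:boxes}\\
Set cover & boxes, $d\ge4$ & $O(\log^{d-3}m\log n)$ & $\tO(1)$ & Thm~\ref{thm:boxes}\\
Hitting set & boxes, $d\ge2$ & $O(\log^{2d-3}m\log n)$ & $\tO(1)$ & Thm~\ref{thm:boxes}\\
Both & boxes in $\R^d$ & $O(\log n)$ & $N^\delta$ & Thm~\ref{thm:boxes}\\
\hline
Both & disks, squares, 3-D halfspaces & $O(\log N/\log U)$ & $U$ & Thm~\ref{thm:upper}\\
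Set cover & disks, 3-D halfspaces & $\Omega(\log N/\log U)$ & $U$ & Thm~\ref{thm:lower}\\
\hline
Set cover & unweighted squares & $O(1)$ & $\tO(1)$ & Thm~\ref{thm:squares}\\
\hline
\end{tabular}
\caption{Results for a fixed family of sets. All rows but the last allow weights. The algorithms of Theorems~\ref{thm:upper} and~\ref{thm:squares} are randomized.}
\label{tab}
\end{table}

\subsection{Other related work}

For general set systems of frequency $f$, Gupta et al.~\cite{GKKP} obtained the ratio $O(\log n)$ with amortized update time $O(f\log n)$. Solomon, Uzrad, and Zhang~\cite{SUZ} made this bound worst-case. Very recently, Bhattacharya et al.~\cite{BCFP} and Paul and Solomon~\cite{PS} also bounded the worst-case number of changes to a weighted solution. A polynomial dependence on $f$ is unavoidable in general under SETH \cite{AAGPS}, and geometric instances can have $f=\Theta(m)$.

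Several of our ingredients have precedents. Periodically rebuilt layers appear in dynamic clustering \cite{BCLP}, and hierarchies of background computations appear in \cite{SUZ,BCFP}. Lemma~\ref{lem:cand} is an algorithmic relative of the Mnets of Mustafa and Ray~\cite{MR}. The reweighting in Lemma~\ref{lem:outliers} is a form of boosting \cite{FS}, a technique closely related to those of \cite{BG,AP,CH20}. Chan and He~\cite{CH21} combined shallow levels of arrangements of squares with range searching, as we do in Section~\ref{sec:squares}.

\section{Dynamic set cover and hitting set for boxes}\label{sec:boxes}

We work in the real RAM. Objects are closed, weights are positive, and every inserted element lies in some set. For a multiset $Q$ of elements, $\OPT_s(Q)$ is the minimum weight of a subfamily that leaves at most $s$ members of $Q$ uncovered. We write $\OPT(Q)=\OPT_0(Q)$.

\begin{theorem}\label{thm:boxes}
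Fix $d$. Let $\kappa=\max\{d-3,0\}$ for set cover and $\kappa=\max\{2d-3,0\}$ for hitting set. For every integer $2\le\Delta\le m$, the weighted problem for boxes in $\R^d$ has a deterministic dynamic algorithm with ratio $O(\lceil\log_\Delta m\rceil^\kappa\log n)$, worst-case update time $\tO(\Delta^\kappa)$, and preprocessing time $\tO(m)$.

For disks, squares, and halfspaces in $\R^3$, both weighted problems have such an algorithm with ratio $O(\log n)$ and update time $\tO(1)$.
\end{theorem}

\subsection{Transformation to halfspaces in $\R^3$}

We first put all these problems into a common form.

\begin{definition}
An \emph{$(r,t)$-representation} is a collection of \emph{charts}. A chart has a domain consisting of elements, a map $\phi$ from the domain to $\R^3$, and a list of closed lower halfspaces, called \emph{pieces}. Each piece is owned by a set of $\cS$ and has the weight of that set. A piece $h$ \emph{covers} $e$ if $e$ is in the domain of its chart and $\phi(e)\in h$. We require that
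\begin{enumerate}
\item $e\in S$ if and only if some piece owned by $S$ covers $e$;
\item each set owns at most $r$ pieces;
\item each element is in at most $t$ domains, and the corresponding charts and images can be listed in $\tO(t)$ time.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rep}
The following representations can be built in $\tO(m)$ time, for set cover and for hitting set.
\begin{enumerate}
\item[(a)] For disks, squares, and halfspaces in $\R^3$: $r,t=O(1)$.
\item[(b)] For boxes in $\R^d$: $r=O(\lceil\log_\Delta m\rceil^\kappa)$ and $t=\tO(\Delta^\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Halfspaces and disks.} Scale each halfspace $\{p:\langle a,p\rangle\le c\}$ so that the first nonzero coordinate of $a$ is $\pm1$. This gives six types. For set cover, use one chart per type; after permuting and reflecting coordinates, all its halfspaces are lower halfspaces. For hitting set, again use one chart per type, and map a halfspace to the other two coordinates of $a$ followed by $-c$. For fixed $p$, the condition $-c\le-\langle a,p\rangle$ defines a lower halfspace in these coordinates. Disks reduce to halfspaces by the lifting $(x,y)\mapsto(x,y,x^2+y^2)$.

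\emph{Comparison systems.} A \emph{$D$-comparison system} assigns vectors $\xi\in\R^D$ to elements and $a\in\R^D$ to pieces, with incidence if and only if $\xi\le a$ in every coordinate. Suppose there are $M$ pieces. In each coordinate, replace a value by the number of pieces whose coordinate is strictly smaller. This preserves incidences and makes all values integers in $[0,M]$. For $D=3$ we then have
\[
\xi\le a\iff \sum_{j=1}^3 4^{\xi_j}\,4^{-a_j}\le3 .
\]
So a $3$-comparison system is a chart, with $\phi=(4^{\xi_1},4^{\xi_2},4^{\xi_3})$ read from a table. This transformation is known \cite{PT}. If $D<3$, we add trivial comparisons.

If $D>3$, write the values of the last coordinate in base $\Delta$, using $H=\lceil\log_\Delta(M+1)\rceil$ digits. We have $\xi_D<a_D+1$ if and only if, for some string $\pi$ and digit $y$, the expansion of $a_D+1$ starts with $\pi y$, and that of $\xi_D$ starts with $\pi$ followed by a digit smaller than $y$. For each pair $(\pi,y)$ that occurs for some piece, form a $(D-1)$-comparison system from the pieces and elements satisfying these two conditions. A piece joins $H$ systems, and an element joins at most $H\Delta$. Iterating gives $r\le H^{D-3}$ and $t\le(H\Delta)^{D-3}$.

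\emph{Squares.} The square $[a,a+\sigma]\times[b,b+\sigma]$ is the union of the triangles
\[
\{x\ge a,\ y\ge b,\ x+y\le a+b+\sigma\}\quad\text{and}\quad
\{x\le a+\sigma,\ y\le b+\sigma,\ x+y\ge a+b+\sigma\}.
\]
Each triangle gives a $3$-comparison system, whichever of the point and the square is the element. So two charts suffice.

\emph{Boxes.} Hitting set is directly a $2d$-comparison system. For set cover, build a balanced search tree on the interval endpoints in each coordinate. Associate an interval $[a,b]$ with the highest node whose key $v$ lies in $[a,b]$. The search path of any $x\in[a,b]$ visits this node. If $x\le v$, then membership in the interval is the single comparison $x\ge a$. If $x>v$, it is $x\le b$. Hence a choice of a node and a side in each coordinate defines a $d$-comparison system. Its pieces are the boxes associated with these nodes, and its domain consists of the points whose searches leave these nodes on these sides. A box joins $2^d$ systems, and a point joins $O(\log^dm)$. Now apply the reduction above.
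\end{proof}

Fix an $(r,t)$-representation. In each chart we prepare the query ``find the cheapest piece containing a given $z\in\R^3$.'' Sort the pieces by weight and build a balanced tree over them. At each node, store the upper envelope of the bounding planes in its subtree, with a point location structure. A query descends the tree in $O(\log^2m)$ time. The total preprocessing time is $\tO(rm)$, and this query is the only further access to the pieces that we need in this section.

\subsection{Covering a constant fraction of the elements}

We use three standard results. The first is the dual form of shallow cuttings. It extends to degenerate inputs and multisets by symbolic perturbation.

\begin{fact}[\cite{Mat92,CT}]\label{fact:cut}
There is a constant $c_1\ge1$ with the following property. Given $q$ points in $\R^3$ and $1\le k\le q$, one can compute deterministically, in $\tO(q)$ time, $O(q/k)$ subsets of size at most $c_1k$. If a lower halfspace contains at most $k$ of the points, then one of the subsets includes all the points it contains.
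\end{fact}

\begin{fact}[\cite{Mat95}]\label{fact:approx}
Fix $\varepsilon>0$. Given a multiset $C$ in $\R^3$, one can compute deterministically, in $O(|C|)$ time, a subset $C'$ of size $O(1)$ such that $\big||C'\cap F|/|C'|-|C\cap F|/|C|\big|\le\varepsilon$ whenever $F$ is an intersection of two halfspaces.
\end{fact}

The third is the centerpoint theorem. Every nonempty finite multiset in $\R^3$ has a point $z$ in its convex hull such that each closed halfspace containing $z$ contains at least a quarter of the multiset.

\begin{lemma}\label{lem:cand}
There is a constant $c\in(0,1)$ such that the following holds. Given a chart and a multiset $Q$ of $q$ points in $\R^3$, we can compute in $\tO(q)$ time a list of pairs $(A,g)$, where $g$ is a piece and $A\subseteq Q\cap g$. For every piece $h$ of the chart that meets $Q$, some pair satisfies
\[
w(g)\le w(h)\qquad\text{and}\qquad |A\cap h|\ge c\,|Q\cap h|.
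\]
\end{lemma}

\begin{proof}
Let $\gamma=1/(2c_1)$ and $\varepsilon=\gamma/10$. Apply Fact~\ref{fact:cut} for $k=q$ and for every power of two $k<q$. For each resulting subset $C$, compute $C'$ by Fact~\ref{fact:approx}. For each of the $O(1)$ nonempty subsets of $C'$, compute a centerpoint and find the cheapest piece $g$ containing it. If there is one, output $(C\cap g,g)$. The subsets $C$ have total size $\tO(q)$, which gives the time bound.

Consider a piece $h$ that meets $Q$. For a value of $k$ with $|Q\cap h|\le k<2|Q\cap h|$, some $C$ includes $Q\cap h$. Then $|C\cap h|\ge\gamma|C|$, so $|C'\cap h|\ge(\gamma-\varepsilon)|C'|$. The centerpoint chosen for $C'\cap h$ lies in $h$ by convexity. Hence its query returns a piece $g$ with $w(g)\le w(h)$, and $g$ contains at least a quarter of $C'\cap h$. Therefore
\[
|C\cap g\cap h|\ge\Big(\frac{\gamma-\varepsilon}{4}-\varepsilon\Big)|C|=\frac\gamma8|C|\ge\frac\gamma8|Q\cap h|. \qedhere
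\]
\end{proof}

The list need not contain $h$, or even a piece that covers most of $Q\cap h$. The next proof shows that a constant fraction is enough to imitate the greedy algorithm.

\begin{lemma}\label{lem:quarter}
Given a multiset $Q$ of $q$ elements, we can compute in $\tO(tq)$ time a collection of pieces of total weight $O(r)\cdot\OPT_{q/2}(Q)$, and assign at least $q/4$ members of $Q$ to chosen pieces that cover them.
\end{lemma}

\begin{proof}
We first describe a procedure with a price $\lambda>0$. Initially all members of $Q$ are \emph{free}. Perform $\lceil(2/c)\ln q\rceil+1$ passes. At the start of a pass, distribute the free members among their charts, and apply Lemma~\ref{lem:cand} to each chart that receives any. Then scan all resulting pairs $(A,g)$. If $A$ currently has at least $c\,w(g)/(2\lambda)$ free members, buy $g$ and assign them to it, so that they are no longer free. The procedure takes $\tO(tq)$ time and spends at most $2\lambda q/c$.

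We claim that at the end every piece $h$ covers fewer than $w(h)/\lambda$ free members. Suppose that a pass starts with $f\ge w(h)/\lambda$ free members covered by $h$. Let $(A,g)$ be the pair guaranteed for $h$, so that $A$ contains at least $cf$ of them. After this pair is scanned, the number of free members in $A$ is less than $c\,w(g)/(2\lambda)\le cf/2$. Thus the pass multiplies $f$ by at most $1-c/2$. If the claim failed, this would happen in every pass, and $f$ would end below $1$, a contradiction.

Let $B=\OPT_{q/2}(Q)$. The pieces owned by the sets of a corresponding optimal solution have total weight at most $rB$, and they cover at least $q/2$ members. If $\lambda\ge4rB/q$, then by the claim fewer than $rB/\lambda\le q/4$ of these members stay free. So at least $q/4$ members are assigned.

It remains to choose $\lambda$. For each member of $Q$, find the weight of the cheapest piece covering it. Let $b$ be the $\lceil q/2\rceil$-th smallest of these weights. Then $b\le B\le qb$. Try $\lambda=2^jb/q$ for $j=0,1,\dots$ until at least $q/4$ members are assigned. This takes $O(\log(2rq))$ trials and ends with $\lambda\le8rB/q$. The weight bought in the last trial is at most $16rB/c$.
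\end{proof}

\subsection{Covering all but a few elements}

\begin{lemma}\label{lem:outliers}
Let $\ell=O(\log N)$ be a positive integer, let $s>0$ be real, and let $Q$ be a set of at most $4^\ell s$ elements. In $\tO(2^\ell t|Q|)$ time we can compute a family $X\subseteq\cS$ and a \emph{remainder} $R\subseteq Q$ such that $X$ covers $Q\setminus R$,
\[
|R|\le2^\ell s,\qquad\text{and}\qquad w(X)=O(r\ell)\cdot\OPT_s(Q).
\]
\end{lemma}

\begin{proof}
Each $e\in Q$ has a counter $k(e)$, initially zero. Its multiplicity is $2^{\ell-k(e)}$ if $k(e)<\ell$, and zero otherwise. Let $M$ be the total multiplicity. While $M>2^{\ell+1}s$, perform the following round. Apply Lemma~\ref{lem:quarter} to the current multiset. For each $e$ that has an assigned copy, increase $k(e)$ by one and \emph{record} one piece bought in this round that covers $e$.

A solution that omits at most $s$ elements of $Q$ omits multiplicity at most $2^\ell s<M/2$. Hence each round costs $O(r)\cdot\OPT_s(Q)$. In each round, elements of total multiplicity at least $M/4$ lose at least half of their multiplicity, so $M$ is multiplied by at most $7/8$. Initially $M\le8^\ell s$, so there are $O(\ell)$ rounds.

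Let $X$ consist of the owners of all bought pieces, and let $R=\{e:k(e)<\ell\}$. Every element of $R$ has multiplicity at least $2$, so $|R|\le M/2\le2^\ell s$.
\end{proof}

\subsection{The final algorithm}

The next lemma has a parameter $\beta$. We need only $\beta=2$ here, and use larger values in Section~\ref{sec:disks}.

\begin{lemma}\label{lem:dyn}
Let $2\le\beta\le N$ be a power of two. Suppose that, for all $\ell\le2\log_2\beta+6$, a routine has the guarantees of Lemma~\ref{lem:outliers} with the weight bound replaced by $w(X)\le\alpha\cdot\OPT_s(Q)$. Then we can maintain an $O(\alpha\lceil\log_\beta n\rceil)$-approximate cover with worst-case update time $\tO(t\beta^4)$.
\end{lemma}

\begin{proof}
Let $P_\tau$ be the set of elements after $\tau$ updates, with $P_\tau=\emptyset$ for $\tau\le0$. Each insertion creates a new element. We log the updates and store insertion and deletion times with the elements. Thus membership in $P_\sigma$ can still be tested after time $\sigma$.

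\emph{Jobs.} Let $L=\lceil\log_\beta n\rceil$ and $p_i=\beta^i$. For $0\le i\le L$ and every multiple $\sigma$ of $p_i$, there is a job $(i,\sigma)$ in \emph{layer} $i$. It runs the routine on an input $Q(i,\sigma)\subseteq P_\sigma$ and produces $X(i,\sigma)$ and $R(i,\sigma)$. Jobs with $\sigma\le0$ are empty.

In the top layer, $Q(L,\sigma)=P_\sigma$. This set is obtained from the previous input of that layer and the last $p_L$ updates. For $i<L$, define
\[
\mathrm{prev}_{i+1}(\sigma)=\big(\lfloor\sigma/p_{i+1}\rfloor-1\big)\,p_{i+1}.
\]
Writing $\sigma'$ for this time, we have $p_{i+1}\le\sigma-\sigma'<2p_{i+1}$. The input $Q(i,\sigma)$ consists of the elements of $P_\sigma$ that belong to $R(i+1,\sigma')$ or were inserted after time $\sigma'$.

For $i\ge1$, the routine uses $2^\ell=4\beta$ and $s=5p_i$. It accepts inputs of size up to $80\beta^2p_i$ and leaves a remainder of size at most $20\beta p_i$. The top input has size at most $n\le p_L$. By downward induction, every other input has size at most
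\[
20\beta p_{i+1}+2p_{i+1}\le22\beta^2p_i ,
\]
so all these calls are valid. For $i=0$, use $2^\ell=64\beta^2$ and $s=2^{-\ell-1}$. This accepts inputs of size up to $32\beta^2$ and leaves no remainder.

\emph{Schedule.} For $i\ge1$, job $(i,\sigma)$ builds its input, runs the routine, and adds $X(i,\sigma)$ to the solution during updates $\sigma+1,\dots,\sigma+p_i$. It withdraws these sets during updates $\sigma+4p_i+1,\dots,\sigma+5p_i$. Each set has a reference counter and is in the solution while that counter is positive. The job takes $\tO(t\beta^3p_i)$ time, which we spread evenly over these updates.

Job $(0,\sigma)$ runs in full at the end of update $\sigma$, and its sets replace those of job $(0,\sigma-1)$. This takes $\tO(t\beta^4)$ time. Since $\sigma'+p_{i+1}\le\sigma$, every remainder is available when it is needed. The update time follows.

\emph{Feasibility.} Fix a time $\tau$. Put $\tau_0=\tau$ and $\tau_{i+1}=\mathrm{prev}_{i+1}(\tau_i)$. For $i\ge1$,
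\[
p_i\le\tau-\tau_i<2(p_1+\dots+p_i)\le4p_i .
\]
Hence all the families $X(i,\tau_i)$ are entirely in the solution at time $\tau$. Let $e\in P_\tau$, and take the largest $i\le L$ such that $e$ was inserted by time $\tau_i$. Then $e\in Q(i,\tau_i)$. Either $X(i,\tau_i)$ covers $e$, or $e\in R(i,\tau_i)$ and thus $e\in Q(i-1,\tau_{i-1})$. Layer $0$ has no remainder, so repeating this argument finds a family that covers $e$.

\emph{Cost.} Suppose that a job $(i,\sigma)$ with $i\ge1$ has sets in the solution at time $\tau$. Then $\tau-\sigma\le5p_i$, so at most $5p_i$ elements of its input have been deleted. An optimal cover of $P_\tau$ covers all the others. Hence
\[
w(X(i,\sigma))\le\alpha\cdot\OPT_{5p_i}(Q(i,\sigma))\le\alpha\cdot\OPT(P_\tau).
\]
The same bound holds in layer $0$, whose input is a subset of $P_\tau$. At most $5L+1$ jobs contribute at any time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
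Apply Lemma~\ref{lem:dyn} with $\beta=2$. Then $\ell\le8$, so Lemma~\ref{lem:outliers} gives $\alpha=O(r)$. The ratio is $O(r\log n)$ and the update time is $\tO(t)$. Substitute the values from Lemma~\ref{lem:rep}.
\end{proof}

For boxes, the large numbers $4^{\xi_j}$ are only a convenience. Lemma~\ref{lem:cand} can be proved directly for $3$-comparison systems, using shallow cuttings for dominance ranges \cite{AT} and replacing each centerpoint by a coordinatewise maximum.

\section{A tight trade-off for disks and halfspaces}\label{sec:disks}

From now on, \emph{with high probability} means with probability at least $1-N^{-a}$ over any sequence of $N^{O(1)}$ updates, for any prescribed constant $a$. The updates may depend on the algorithm's earlier outputs.

\begin{theorem}\label{thm:upper}
There is a constant $c_0$ such that the following holds for $\log^{c_0}N\le U\le N$. Weighted set cover and weighted hitting set for disks, squares, and halfspaces in $\R^3$ have randomized dynamic algorithms with preprocessing time $\tO(m)$ and worst-case update time $O(U)$. They always maintain a feasible solution, and its ratio is $O(\log N/\log U)$ with high probability.
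\end{theorem}

\subsection{Rounding within a layer}

The proof of Lemma~\ref{lem:outliers} pays for $O(\ell)$ rounds, but it also covers each element outside the remainder $\ell$ times. We turn this surplus into a saving. A \emph{fractional cover} assigns nonnegative values to the sets so that the values on each element sum to at least one.

\begin{fact}[\cite{CGKS,CH20}]\label{fact:round}
Suppose that an instance with at most $q$ points and at most $q$ weighted lower halfspaces in $\R^3$ has a fractional cover of weight $F$. Then a randomized $\tO(q)$-time algorithm finds a cover of weight $O(F)$ with probability at least $1/2$.
\end{fact}

Here \cite{CGKS} gives the constant integrality gap, and \cite{CH20} gives the near-linear-time constant-factor approximation.

\begin{lemma}\label{lem:round}
Lemma~\ref{lem:outliers} has a randomized version with the same time, feasibility, and remainder guarantees, in which $w(X)=O(rt)\cdot\OPT_s(Q)$ with high probability.
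\end{lemma}

\begin{proof}
Run the rounds from the proof of Lemma~\ref{lem:outliers}. For each bought piece $g$, let $x_g$ be $t/\ell$ times the number of rounds in which $g$ was bought. There are $O(\ell)$ rounds, so
\[
\sum_g w(g)x_g=O(rt)\cdot\OPT_s(Q).
\]
Each $e\in Q\setminus R$ has $\ell$ records, from different rounds and in at most $t$ charts. Give $e$ to a chart holding at least $\ell/t$ of its records. In every chart, $x$ is then a fractional cover of the elements given to that chart.

Apply Fact~\ref{fact:round} in each chart, to these elements and \emph{the bought pieces only}. The instances have total size $\tO(2^\ell|Q|)$. Run each one $O(\log N)$ times, check feasibility by point location in an envelope, and keep the cheapest feasible result. If no result is feasible, keep all bought pieces of the chart. Let $X$ consist of the owners of the kept pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
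By Lemma~\ref{lem:rep}(a) we have $r,t=O(1)$, so Lemma~\ref{lem:round} gives $\alpha=O(1)$. Use Lemma~\ref{lem:dyn} with the largest power of two $\beta\le U^{1/8}$. The update time $\tO(\beta^4)$ is $O(U)$ if $c_0$ is large enough, and the ratio is $O(\log N/\log U)$. Each job uses fresh random bits after its input is determined. Its weight bound is valid for every choice of subsequent deletions. A union bound over the jobs therefore handles adaptive updates.
\end{proof}

\subsection{Lower bound}

The \emph{recourse} of an algorithm is the number of sets that it adds to or removes from its solution. For an explicitly stored solution, recourse is at most a constant times the running time.

\begin{theorem}\label{thm:lower}
Let $N$ be sufficiently large, and let $U$ be an integer with $\log_2N\le U\le N$. There is a family of disks with weights in $[1/N,1]$ and a set of possible points, with at most $N$ disks and points in total, for which the following holds. Suppose that a randomized dynamic algorithm has expected amortized recourse at most $U$, and that its expected solution weight is at most $\alpha\cdot\OPT$ at every time. Then $\alpha=\Omega(\log N/\log U)$. This holds against an oblivious adversary and with unlimited computation.
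\end{theorem}

By lifting and duality, the theorem also holds for set cover and hitting set with halfspaces in $\R^3$.

The idea is to present groups of points at many time scales. One disk covers all groups except one at each scale, and the exceptional groups can be covered cheaply by many tiny disks. However, the algorithm learns which group is exceptional too late to add that many disks. It must keep an extra expensive disk for each scale. We begin with the required arrangement. In a rooted tree, we regard each node as being below itself.

\begin{lemma}\label{lem:tree}
For every complete $b$-ary tree with $b\ge2$, there are disks $D_x$ for the leaves $x$ and points $z_u$ for the non-root nodes $u$, with no point on a bounding circle, such that
\[
z_u\in D_x\iff x\text{ is below the parent of }u\text{ but not below }u.
\]
\end{lemma}

\begin{proof}
Start with the root and one disk, and grow the tree by giving $b$ children to one leaf at a time. We maintain the statement for the current tree. We also maintain that each disk has an \emph{exposed} boundary point, which lies in no other disk.

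First consider the unit disk and distinct unit vectors $a_1,\dots,a_b$. For small $\eta>0$, let $E_i$ be the disk of radius one centered at $-\eta a_i$. The point $(1-\eta)a_i$ is on the boundary of $E_i$ and in the interior of every other $E_j$. Move it slightly outward, by less than $\eta$, to obtain a point $y_i$ outside $E_i$ and in the interior of every other $E_j$. Also, $-(1+\eta)a_i$ is on the boundary of $E_i$ and outside every other $E_j$.

Now let $v$ be the leaf to be expanded. Choose a closed arc $\gamma$ of $\partial D_v$ that is disjoint from all other disks. Fix a M\"obius transformation $f$ that maps the unit disk onto $D_v$ and maps all points $\pm a_i$ into $\gamma$. Such a map exists, because an automorphism of a disk can contract the boundary, apart from an arbitrarily small neighborhood of one point, into any given arc. As $\eta\to0$, the images $f(E_i)$ are disks converging to $D_v$. The points $f(y_i)$ and $f(-(1+\eta)a_i)$ converge to points of $\gamma$.

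Take $\eta$ small. Discard $D_v$, and give the $i$-th child of $v$ the disk $f(E_i)$ and the point $f(y_i)$. Every old point $z_u$ is inside all the new disks or outside all of them, as it was for $D_v$. The new points have the required incidences with the new disks and lie outside all remaining old disks. The old disks keep their exposed points, and $f(-(1+\eta)a_i)$ is exposed for $f(E_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
L=\Big\lfloor\frac{\log N}{5\log U}\Big\rfloor,\qquad b=16L^2,\qquad M=16UbL .
\]
We show that $\alpha\ge L/4$, which together with $\alpha\ge1$ proves the theorem. We may assume $L\ge1$ and $\alpha\le L$.

\emph{The instance.} Apply Lemma~\ref{lem:tree} to the $b$-ary tree of depth $L$. Its disks are \emph{heavy} and have weight one. For a node $u$ of depth $j\ge1$, replace $z_u$ by a group $G_u$ of $M^{L-j}$ nearby points with the same incidences. Take all these points distinct. Give each point of $G_u$ a \emph{private} disk that contains no other point and has weight $1/(L|G_u|)$. The private disks of a group have total weight $1/L$.

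Since $b\le M$, there are at most $(2L+1)M^L\le(3M)^L$ points and disks. Since $L\le U$ and $U$ is large, we have $3M=768UL^3\le U^5$. So the total is at most $N$, and all weights lie in $[1/N,1]$.

\emph{The updates.} A \emph{visit} to a leaf does nothing. A visit to an internal node $v$ has three steps:
\begin{enumerate}
\item insert $G_u$ for all $b$ children $u$ of $v$;
\item repeat $M$ times: choose an independent, uniformly random child of $v$ and visit it;
\item delete the groups inserted in step 1.
\end{enumerate}
The update sequence is one visit to the root. There are $M^j$ visits at depth $j$. For $j<L$, each makes $2bM^{L-j-1}$ updates of its own. So the sequence has length $\Gamma=2bLM^{L-1}$, and the times at which visits start and end are not random.

During a visit to a leaf $x$, the disk $D_x$ covers all present groups except those of the $L$ non-root nodes on the path to $x$. Their private disks have total weight one. Hence $\OPT\le2$. At any other time, the present points form a subset of those present at some leaf visit. So $\OPT\le2$ always.

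\emph{Two unlikely events.} Consider a visit to a node $u$ of depth $j\ge1$. Call it \emph{prepared} if, when it starts, the solution contains at least half of the private disks of $G_u$. Call it \emph{expensive} if at least $|G_u|/2$ disks are added during the visit.

A solution of weight $w$ contains half of the private disks of at most $2Lw$ groups. The solution at the start of a visit has expected weight at most $2\alpha\le2L$, and it is independent of which of the $b$ children has just been chosen. Thus each visit is prepared with probability at most $4L^2/b=1/4$.

The visits at depth $j$ are disjoint in time, and the expected total recourse is at most $U\Gamma$. Hence the expected fraction of them that are expensive is at most
\[
\frac{U\Gamma}{M^j\cdot M^{L-j}/2}=\frac{4UbL}{M}=\frac14 .
\]

\emph{Counting heavy disks.} Suppose that a visit to $u$ is neither prepared nor expensive. Then, throughout the visit, some point of $G_u$ lacks its private disk. So the solution contains a heavy disk whose leaf is below the parent of $u$ but not below $u$. For the $L$ non-root nodes on a root-to-leaf path, these sets of leaves are pairwise disjoint.

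Choose one of the $M^L$ leaf visits uniformly at random. For each $j$, the visit at depth $j$ that contains it is uniformly random, and so is neither prepared nor expensive with probability at least $1/2$. The solution therefore has at least $L/2$ heavy disks in expectation. Thus $2\alpha\ge L/2$.
\end{proof}

\section{Dynamic set cover for unweighted squares}\label{sec:squares}

\begin{theorem}\label{thm:squares}
For unweighted set cover by squares of arbitrary sizes, there is a randomized algorithm with $\tO(m)$ preprocessing time that, with high probability, maintains an $O(1)$-approximate cover with $\tO(1)$ worst-case update time.
\end{theorem}

We store $P$ in a dynamic range tree with polylogarithmic worst-case update time \cite{WL}. Using subtree sizes, it counts the points in a query rectangle and returns a uniformly random one of them in $\tO(1)$ time. This lets us carry out the reweighting of Lemma~\ref{lem:outliers} without listing $P$.

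\subsection{Computing a cover in $\tO(\OPT)$ time}

The \emph{depth} of a point in a multiset $X$ of squares is the number of members of $X$ containing it. The following decomposition is standard; compare \cite{CH21}.

\begin{lemma}\label{lem:level}
Given $k\ge1$ squares and an integer $\ell\ge1$, we can compute in $\tO(k\ell)$ time $O(k\ell)$ disjoint rectangles, together with their depths, that partition the points of depth less than $\ell$. The depth is constant on each rectangle.
\end{lemma}

\begin{proof}
Enlarge the squares by distinct infinitesimal amounts. This preserves the depth of every point with real coordinates and puts the squares in general position. They are then pseudo-disks. By \cite{KLPS,CS}, only $O(k\ell)$ crossings of their boundaries lie in the interior of fewer than $\ell$ squares.

Sweep a vertical line across the plane. The horizontal sides crossing it divide it into gaps. Store the gaps and their depths in a balanced tree that supports adding a number to a range and keeps subtree minima. At a vertical side, only the gaps meeting that side change. Before the change, close the current rectangle of each such gap of depth less than $\ell$. After the change, open a new rectangle for each such gap of depth less than $\ell$. Each of these gaps is found in $O(\log k)$ time. Apart from $O(1)$ per side, each has an endpoint at one of the crossings counted above, and each crossing is charged $O(1)$ times.
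\end{proof}

\begin{fact}[\cite{Mat92,CT}]\label{fact:net}
Given a multiset of $k$ lower halfspaces in $\R^3$ and $1\le j\le k$, one can find in $\tO(k)$ time $O(k/j)$ of them whose union contains every point lying in at least $j$ of the halfspaces.
\end{fact}

\begin{lemma}\label{lem:static}
There is a constant $C\ge1$ such that the following holds. Given the range tree for $P$ and an integer $K\ge\max\{1,\OPT(P)\}$, we can compute in $\tO(K)$ time, with high probability, a cover of $P$ with at most $C\cdot\OPT(P)$ squares.
\end{lemma}

\begin{proof}
Assume $P\ne\emptyset$, and let $\ell=\lceil\log_2n\rceil$. We grow a multiset $X$ of squares, initially empty. A point of depth $j$ in $X$ has mass $2^{-j}$ if $j<\ell$, and mass zero otherwise.

In each round, apply Lemma~\ref{lem:level} to $X$ and count the points of $P$ in each rectangle. (In the first round, the only rectangle is the whole plane.) This gives the total mass of $P$; stop if it is zero. Otherwise, draw $q=\Theta(K\log N)$ independent points of $P$ in proportion to their masses. To draw one, choose a rectangle in proportion to its mass and then a uniform point of $P$ in it. Apply Lemma~\ref{lem:quarter} to the sample, and add the owners of the chosen pieces to $X$.

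For an absolute constant $c_2$, the round adds at most $c_2\OPT(P)\le c_2K$ squares, and they cover at least $q/4$ sample points. By Hoeffding's inequality, a fixed family covering less than $1/8$ of the mass covers $q/4$ sample points with probability at most $e^{-q/32}$. There are at most $(m+1)^{c_2K}$ families of the relevant size. So, with a large enough constant in $q$, the added squares cover at least $1/8$ of the mass with high probability. The total mass is then multiplied by at most $15/16$.

The mass starts at $|P|\le n$, and any positive mass exceeds $2^{-\ell}$. Hence we stop after $O(\ell)$ rounds, with $|X|=O(\ell\cdot\OPT(P))$. Each round takes $\tO(K)$ time.

Every point of $P$ now has depth at least $\ell$. So, in one of the two charts for squares, it is covered by at least $\lceil\ell/2\rceil$ of the pieces owned by members of $X$, counted with multiplicity. Apply Fact~\ref{fact:net} to these pieces in each chart. The owners of the selected pieces cover $P$, and there are $O(|X|/\ell)=O(\OPT(P))$ of them.
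\end{proof}

\subsection{The final algorithm}

Without weights, one update changes the optimum by at most one. We can therefore recompute lazily, as in \cite{ACSXX,GKKP}.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
We divide the updates into phases and assume that all calls to Lemma~\ref{lem:static} succeed. At the start of a phase, let $k$ be the optimum and let $K$ be the size of the current cover. We maintain the invariant $k\le K\le2Ck$, which holds initially with $k=K=0$. Put $\Lambda=\lfloor K/(8C)\rfloor$, so that $\Lambda\le k/4$. Updates reach the range tree through a buffer.

If $\Lambda=0$, the phase consists of one update. Apply the buffered updates and the new one to the tree. Then run Lemma~\ref{lem:static} with the bound $K+1$, and replace the cover. The invariant holds afterwards.

If $\Lambda\ge1$, the phase consists of $\Lambda$ updates. For each inserted point, immediately add one square that covers it. Put the updates of this phase in a new buffer. In the background, perform these steps in order:
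\begin{enumerate}
\item apply the old buffer, so that the tree holds the points present at the start of the phase;
\item run Lemma~\ref{lem:static} with the bound $K$;
\item add the resulting squares, and then withdraw the cover with which the phase started.
\end{enumerate}
As before, reference counters handle squares that are added more than once. The solution is always feasible. Its size is at most $K+Ck+\Lambda=O(k)$, while the optimum stays at least $3k/4$. At the end of the phase its size is at most $(C+1/4)k\le2C\cdot3k/4$, which restores the invariant.

If the old buffer is nonempty, its size is at most a quarter of the optimum at the start of the previous phase, and hence at most $k/3\le K$. So in both cases the phase needs $\tO(K+1)$ work. We spread this over its $\max\{\Lambda,1\}=\Omega(K+1)$ updates. Each call to Lemma~\ref{lem:static} uses fresh random bits on a fixed point set, so a union bound over the phases completes the proof.
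\end{proof}

\section{Future work}

The trade-off for weighted set cover by disks is now known up to constant factors. Several neighboring questions remain open.
\begin{enumerate}
\item Can a constant ratio be maintained for \emph{unweighted} disks with polylogarithmic update time? Theorem~\ref{thm:upper} needs time $N^\delta$, and Theorem~\ref{thm:lower} does not apply. The method of Section~\ref{sec:squares} would need non-orthogonal range searching.
\item Can the ratio $O(\log n)$ be maintained with polylogarithmic update time for covering by boxes in dimension $d\ge4$, or for hitting rectangles? The decomposition in Lemma~\ref{lem:rep} loses logarithmic factors in these cases.
\item Theorem~\ref{thm:lower} concerns explicit solutions. Can the \emph{value} of an optimal weighted disk cover be approximated within a constant factor with polylogarithmic update time?
\end{enumerate}

\end{document}
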